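\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\br}{\mathbf r}
\newcommand{\bl}{\mathbf l}

\title{Counting the outliers of deformed i.i.d.\ random matrices\\ up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

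\begin{document}
\maketitle

\begin{abstract}
Let $A$ be any $N\times N$ matrix of bounded norm, and let $Y$ have i.i.d.\ centered entries of variance $1/N$ with a finite fourth moment. We prove that every smooth linear statistic of the eigenvalues of $A+\sigma Y$ equals an explicit deterministic quantity, up to an error which is bounded in $L^1$ uniformly in $N$ and $A$. This extends the count of stable outliers due to Bordenave and Capitaine to unstable outliers, in any number, with no assumption on the rank, the resolvent or the limiting spectrum of $A$. The order of the error is optimal, and no moment of order less than four suffices.
\end{abstract}

\section{Introduction}

\subsection{Eigenvalues created by the noise}

Let $J_m$ be the nilpotent Jordan block of size $m$ and take
\begin{equation}\label{eq:jordan}
A_N=J_m\oplus\cdots\oplus J_m\qquad(r\text{ blocks},\ N=rm,\ m\to\infty).
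\end{equation}
After the addition of an i.i.d.\ noise of strength $\sigma<1$, most eigenvalues move to the annulus $1-\sigma^2\le|z|^2\le1+\sigma^2$. Some remain in the hole. For a single block written in the Fourier basis, Bordenave and Capitaine \cite{BC} showed that these converge to the zeros of a Gaussian analytic function. Such outliers do not follow the spectrum of $A_N$, so they cannot be counted by comparison with it.

We shall see that as soon as $r\to\infty$, however slowly, the number of eigenvalues of modulus at most $\varrho<\sqrt{1-\sigma^2}$, divided by $r$, converges in $L^1$ to
\begin{equation}\label{eq:jordanlimit}
\frac{\varrho^2}{1-\varrho^2}+\frac{\varrho^2}{1-\sigma^2-\varrho^2}.
\end{equation}
This is one case of a counting law which holds for every bounded $A_N$.

\subsection{Deformed random matrices}

Fix $\sigma>0$ and set
$$M_N=A_N+\sigma Y_N,\qquad Y_N=X_N/\sqrt N,\qquad X_N=(X_{ij})_{1\le i,j\le N},$$
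with $A_N$ deterministic. We keep the labels of \cite{BC} for the assumptions.
\begin{itemize}
\item[(X1)] The complex variables $X_{ij}$, $i,j\ge1$, are i.i.d., centered, and $\E|X_{11}|^2=1$.
\item[(X2)] $\E|X_{11}|^4<\infty$.
\item[(A1)] $\|A_N\|\le M$ for some constant $M$.
\end{itemize}
The next assumption will only serve in the last sentence of Theorem \ref{th:stable}.
\begin{itemize}
\item[(A2)] For each $z$, the empirical spectral measure of $(A_N-z)(A_N-z)^*$ has a weak limit $\nu_z$.
\end{itemize}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\cN_A(\Gamma)$ for the number of eigenvalues of $A$ in $\Gamma$. Define
\begin{equation}\label{eq:L}
L_N(z)=\sup_{v\ge0}\Big\{\log\det\big((A_N-z)^*(A_N-z)+v\big)-\frac{Nv}{\sigma^2}\Big\},\qquad \beta_N=\frac{1}{4\pi N}\Delta L_N .
\end{equation}
The supremum is reached in $[0,\sigma^2]$. Thus $L_N$ is continuous and subharmonic, and it equals $\log|\det(A_N-z)|^2$ for large $|z|$. Hence $\beta_N$ is a probability measure. It is the Brown measure of the sum of $A_N$ and a free circular element of variance $\sigma^2$ \cite{Zh,BYZ}, although we will not use this fact.

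\subsection{Number of outliers}

The main theorem of \cite{BC} assumes (X1--X2), (A2), and a condition (A3) on the support of the limiting eigenvalue distribution $\beta$. It also assumes a decomposition $A_N=A_N'+A_N''$ into bounded matrices, where $A_N''$ has fixed rank and $(A_N'-z)^{-1}$ is bounded on a compact set $\Gamma$ disjoint from $\mathrm{supp}(\beta)$. It states that if
\begin{equation}\label{eq:ratio}
\liminf_{N}\ \min_{z\in\partial\Gamma}\left|\frac{\det(A_N-z)}{\det(A_N'-z)}\right|>0,
\end{equation}
then a.s.\ $\cN_{M_N}(\Gamma)=\cN_{A_N}(\Gamma)$ for large $N$. In this situation $\cN_{A_N}(\Gamma)=N\beta_N(\Gamma)$, as we check below. Our main result says that $N\beta_N$ remains the correct count when all these conditions on $A_N$, except the norm bound, are removed.

\begin{theorem}\label{th:main}
Assume (X1--X2) and (A1). For each $R>0$ there is a constant $C$, depending only on $R$, $M$, $\sigma$ and the law of $X_{11}$, such that for all $N$ and all $f\in C^2(\C)$ supported in $B(0,R)$,
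\begin{equation}\label{eq:main}
\E\,\Big|\sum_{j=1}^Nf(\lambda_j(M_N))-N\int f\,d\beta_N\Big|\le C\,\|\Delta f\|_{L^2}.
\end{equation}
\end{theorem}

The support of $f$ may meet the bulk and the edge. For outliers, the point is that the error does not grow with $N$, so it is negligible whenever their number diverges.

\begin{corollary}\label{cor:count}
Assume (X1--X2) and (A1), and let $O\subset\C$ be open.
\begin{itemize}
\item[(i)] For $\Gamma$ compact and $\epsilon>0$, the positive part of
$$|\cN_{M_N}(\Gamma)-N\beta_N(\Gamma)|-N\beta_N(B(\partial\Gamma,\epsilon))$$
is bounded in $L^1$.
\item[(ii)] $\cN_{M_N}(\Gamma)$ is tight for every compact $\Gamma\subset O$ if and only if $N\beta_N(\Gamma)$ is bounded for every such $\Gamma$.
\item[(iii)] If $a_N\to\infty$ and $N\beta_N/a_N$ converges vaguely on $O$ to a Radon measure $\mu$, then $\cN_{M_N}(\Gamma)/a_N\to\mu(\Gamma)$ in $L^1$ for every compact $\Gamma\subset O$ with $\mu(\partial\Gamma)=0$.
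\end{itemize}
\end{corollary}

The bound \eqref{eq:main} cannot be replaced by $o(1)$. Indeed, take $A_N=0$, real entries and $f(z)=\Re z$ on $B(0,3\sigma)$. With probability tending to one the statistic equals $\sigma\Tr Y_N$, which has a non-degenerate Gaussian limit. The exponent in (X2) is optimal too.

\begin{proposition}\label{prop:sharp}
Let $2<q<4$, $A_N=0$ and $\sigma=1$. There are a law satisfying (X1), with all moments of order less than $q$, and a smooth compactly supported $f$, for which the left side of \eqref{eq:main} is at least $cN^{2-q/2}$ for large $N$.
\end{proposition}

\subsection{Stable outliers}

Theorem \ref{th:main} leaves a bounded error. The following complement, whose proof adapts the method of \cite{BCG}, gives a condition under which the count is exact.

\begin{theorem}\label{th:stable}
Assume (X1--X2) and (A1). Let $\Gamma$ be compact and let $O$ be an open set containing $\partial\Gamma$. Suppose that
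$$\limsup_N\,\sup_{z\in O}\frac{\sigma^2}{N}\|(A_N-z)^{-1}\|_2^2<1\qquad\text{and}\qquad\sup_{z\in O}\|(A_N-z)^{-1}\|=o(\sqrt N).$$
Then $\cN_{M_N}(\Gamma)=N\beta_N(\Gamma)=\cN_{A_N}(\Gamma)$ with probability tending to one. If the second supremum is bounded and (A2) holds, the equalities hold a.s.\ for large $N$.
\end{theorem}

This contains \cite[Theorem 1.3]{BC}. By the Woodbury formula, \eqref{eq:ratio} makes $(A_N-z)^{-1}$ bounded on $\partial\Gamma$, hence near it. The functions $N^{-1}\|(A_N-z)^{-1}\|_2^2$ are then equicontinuous there. Their limit $\int u^{-1}d\nu_z(u)$ is less than $\sigma^{-2}$ on $\partial \Gamma$ by \cite[Proposition 1.2]{BC}.

\subsection{Discussion and related results}

Outliers of bounded rank deformations were located by Tao \cite{Tao}, and under a second moment by Han \cite{Han}. The theorem of \cite{BC} was extended to matrix polynomials in \cite{BBCC}. Campbell, Cipolloni, Erd\H os and Ji \cite{CCEJ} exclude outliers down to the optimal distance from the edge, and show that each cluster contains a deterministic number of eigenvalues. They assume all moments and a condition which excludes outliers of $A_N$ itself. These results concern stable situations.

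For linear statistics with $A_N=0$, fluctuations of order one follow from the central limit theorems of Rider and Vir\'ag \cite{RVi} and of Cipolloni, Erd\H os and Schr\"oder \cite{CES1,CES2}, which assume all moments. Under $4+\delta$ moments, G\"otze, Naumov and Tikhomirov \cite{GNT} obtain an error $\log^5N$ away from the edge. Local laws for deformed matrices, such as those in \cite{CCEJ}, lose a factor $N^\epsilon$. We know of no earlier bound of order one for general $A_N$, even with Gaussian noise. Theorem \ref{th:main} does not identify the law of the error, and it is not an almost sure statement.

Our proof exposes the rows one at a time, as in Girko's method of perpendiculars \cite{NV}. The second moment of the determinant, which we use conditionally, is central in \cite{BCG} and in recent work of Han and Song \cite{HS}. We let a regularization parameter decrease along the exposure. This is a discrete form of the method of characteristics \cite{SW}, which was applied to products of two resolvents in \cite{CES3}. The log-determinant at one point may fluctuate at order $\sqrt{\log N}$. The gain comes from decorrelation between two points, which we deduce from the angle between the kernels of the exposed rows.

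Section \ref{sec:prelim} sets up the exposure. Section \ref{sec:second} compares the determinant with its conditional second moment. Section \ref{sec:char} constructs the characteristic and Section \ref{sec:decor} proves the decorrelation. Theorem \ref{th:main} and its consequences are proved in Section \ref{sec:proof}, and Theorem \ref{th:stable} in Section \ref{sec:stable}.

\section{Preliminaries on row exposure and useful matrix relations}\label{sec:prelim}

\subsection{Reductions}

Constants $c,C>0$ depend on the parameters listed in Theorem \ref{th:main}. Since $\|f\|_\infty\le C\|\Delta f\|_{L^2}$, we may assume that $N$ is large. The difference in \eqref{eq:main} equals
\begin{equation}\label{eq:girko}
\frac1{4\pi}\int\Delta f(z)\,\big(\log|\det(M_N-z)|^2-L_N(z)\big)\,dz .
\end{equation}
Set $\varsigma=\E X_{11}^2$. If $|\varsigma|=1$, a rotation of the plane makes the entries real, and we assume this done. For $|z|\le R$ put
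$$B=\sqrt N(A_N-z)/\sigma,\qquad H=B+X_N,\qquad\text{so that }\ \|B\|\le C\sqrt N .$$

We first smooth the entries. By Tao and Vu \cite[Theorem 2.1]{TV}, there is $b_0$ such that $\dP(\|(B+X_N)^{-1}\|\ge N^{b_0})\le CN^{-10}$ for every deterministic $B$ with $\|B\|\le N$. Let $b=b_0+9$. Replace $X_N$ by $(1-N^{-2b})^{1/2}X_N+N^{-b}X'$, where $X'$ has independent real standard Gaussian entries. By Markov's inequality, outside an event of probability $CN^{-10}$ this changes $\log|\det H|$ by $O(1/N)$. For both matrices, the local integrability of $\log^2|z|$ and the bound $\sum|\lambda_j|^2\le\|M_N\|_2^2$ give
$$\E\int_{B(0,R)}\log^2|\det(M_N-z)|\,dz\le CN^2.$$
By Cauchy--Schwarz, \eqref{eq:girko} changes by at most $C\|\Delta f\|_{L^2}/N$ in $L^1$.

We work with the smoothed entries until the end of Subsection \ref{subsec:end}. They are either real, or satisfy $|\varsigma|\le1-c$. A row $x$ of $X_N$ now satisfies, for every unit vector $v$, every $a\in\C$ and $u>0$,
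\begin{equation}\label{eq:smooth}
\dP(|a+xv|\le u)\le CN^bu .
\end{equation}
We will often use the following standard consequences of (X1--X2) and Burkholder's inequality, for deterministic $v$ and $Q$:
\begin{equation}\label{eq:forms}
\|xv\|_{L^4}\le C|v|,\qquad\Big\|\sum_{j\ne l}x_jQ_{jl}\bar x_l\Big\|_{L^4}+\|xQx^*-\Tr Q\|_{L^2}\le C\|Q\|_2 .
\end{equation}
The same bound holds for the standard deviation of $xQx^\top$.

\subsection{Exposure of the rows}

The rows of $X_N$ are revealed in a uniformly random order, independent of $X_N$ and the same for all $z$. Let $\cF_k$ be generated by the first $k$ indices and the corresponding rows. Let $J$ be the set of these indices and $n=N-k$. We write $\E_x$ for the expectation over the next row $x$, given $\cF_k$ and the next index $i\notin J$. Sums over $i$ run over $J^c$. For an adapted process $F$, write $\Delta F=F_{k+1}-F_k$ and
$$\cL F=\sum_i\E_x\Delta F=n\,\E[\Delta F\mid\cF_k].$$

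Fix $z$, and let $b_j,h_j$ be the rows of $B,H$. By \eqref{eq:smooth}, the exposed rows $h_j$ are a.s.\ linearly independent. Let $V$ be their common kernel, of dimension $n$, and let $\Pi_V$ be the orthogonal projection on $V$. Let $S$ be the compression of $\sum_{j\notin J}b_j^*b_j$ to $V$. For $s>0$ define
$$P(s)=\det\big((h_jh_l^*)_{j,l\in J}\big)\det(S+s),\qquad G=(S+s)^{-1},\qquad\eps=\Tr G-1,\qquad\lambda=s\Tr G^2,$$
where $G$ is extended by zero on $V^\perp$. At time $0$, $P(s)=\det(B^*B+s)$. At time $N$, $P(s)=|\det H|^2$.

Let $\hat B$ be the $n\times n$ matrix of the rows $b_j$, $j\notin J$, restricted to $V$ and written in an orthonormal basis. Put $\hat G=(\hat B\hat B^*+s)^{-1}$. For $i\notin J$, usually omitting the index, set
$$K=Gb_i^*,\qquad p=1-b_iGb_i^*=s\hat G_{ii},\qquad\delta=p/s,\qquad\phi=s(\hat G^2)_{ii}.$$
Then
\begin{equation}\label{eq:basic}
0<p\le1,\qquad|K|^2=\partial_sp=\delta-\phi,\qquad\sum_i\delta=\Tr G,\qquad\sum_i\phi=\lambda\le\Tr G .
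\end{equation}

Removing the term $b_i^*b_i$ from $S$ turns $G$ into $G_i=G+KK^*/p$, and $P$ into $q=pP$. The resulting matrix is singular on $V$. Hence $q/s$ is a polynomial with nonnegative coefficients, and $G_iv=v/s$ for a unit vector $v\in V$ which does not depend on $s$.

Now expose $h=b_i+x$, and mark the new quantities, at the same $s$, with a sign $+$. The Gram determinant is multiplied by $|h\Pi_V|^2$, and $V$ is intersected with $\ker h$. The Schur complement formula gives $P^+=q\,hG_ih^*$ and $G^+=G_i-G_ih^*hG_i/(hG_ih^*)$. With $\zeta=1+xK$ we have $G_ih^*=Gx^*+\bar\zeta K/p$, whence
\begin{gather}
\xi:=P^+/P=p\,hG_ih^*=|\zeta|^2+p(xGx^*-1),\label{eq:xi}\\
\xi\,(G^+-G)=(xGx^*-1)KK^*-\bar\zeta KxG-\zeta Gx^*K^*-pGx^*xG,\label{eq:G}\\
\mu:=\E_x\xi-1=p\eps+|K|^2,\qquad\text{that is,}\quad\E_xP^+=P-q+\partial_sq.\label{eq:mu}
\end{gather}
Let $D=s\partial_s$. Since $G^+-G$ has rank at most two and norm at most $1/s$, we have deterministically
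\begin{equation}\label{eq:rank}
|D\log\xi|\le2,\qquad|D^2\log\xi|+s^2|\Tr(G^+)^2-\Tr G^2|\le C .
\end{equation}

\subsection{Small ball estimates}

The first lemma is a form of the incompressibility of kernel vectors \cite{RV}. Its proof follows the small ball method \cite{KM}.

\begin{lemma}\label{le:spread}
There is $c_0>0$ with the following property. Let $J$ be deterministic with $|J|\ge N/2$, and let $\cS$ be a deterministic subspace of dimension at most $c_0^2N$. With probability at least $1-e^{-cN}$, no unit vector of $V$ lies within distance $c_0$ of $\cS\cup\{v:\|v\|_{\ell^1}\le N^{1/8}\}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of unit vectors within distance $c_0$ of this union. Put
$$F(v)=\sum_{j\in J}\big(|\Re h_jv|\wedge1+|\Im h_jv|\wedge1\big).$$
If $x'$ is an independent copy of $x$, the Paley--Zygmund inequality for $(x-x')v$ gives $\E F(v)\ge c_1N$ for all unit $v$. Let $\Sigma=\sum_{j\in J}\pm h_j$ with independent random signs. We have $\E|\Sigma|^2\le CN^2$, $\E|\Sigma\Pi_\cS|^2\le CN\dim\cS$, and $\E|\Sigma_l|^4\le CN^2$ for each coordinate $l$. By symmetrization and contraction \cite{LT},
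$$\E\sup_{\mathcal C}|F-\E F|\le C\,\E\big(c_0|\Sigma|+|\Sigma\Pi_\cS|+N^{1/8}\|\Sigma\|_{\ell^\infty}\big)\le C(c_0N+N^{7/8}).$$
For small $c_0$ this is at most $c_1N/2$. The bounded differences inequality then shows that $F>0$ on $\mathcal C$ with probability at least $1-e^{-cN}$. But $F$ vanishes on $V$.
\end{proof}

Call a time $k\ge N/2$ \emph{bad} if $V$ contains a unit vector within distance $c_0$ of the $\ell^1$ ball above. Put $\Theta_k=1+\one_{\{k\text{ bad}\}}\log N$. Each time is bad with probability at most $e^{-cN}$.

\begin{lemma}\label{le:small}
Let $Q$ be a positive multiple of $G_i(s)$ with $s\ge1$, or of $\int_0^\infty qG_ie^{-s}ds$. Normalize it so that $\hat\xi=hQh^*$ has mean one. Then $\E_x(\hat\xi-1)^2\le C\|Q\|$, and
$$\dP_x(\hat\xi<3/4)\le C\|Q\|^2,\qquad\E_x\big[\log(1/\hat\xi)\one_{\{\hat\xi<3/4\}}\big]\le C\Theta_k\|Q\|^{3/2}.$$
\end{lemma}

\begin{proof}
The first two bounds hold for any $Q\succeq0$ with this normalization. Indeed $|Qb_i^*|^2+\|Q\|_2^2\le\|Q\|$, so the first follows from \eqref{eq:forms}. For the second, replace $|x_j|^2$ in the diagonal part of $xQx^*$ by $|x_j|^2\wedge C$, with $C$ so large that its mean is at least $7/8$. This gives a lower bound for $\hat\xi$ whose mean is at least $7/8$ and whose fourth central moment is at most $C\|Q\|^2$.

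For the third bound, by H\"older's inequality it suffices to find $\Upsilon$ such that $\hat\xi\ge c\|Q\|\Upsilon$ and $\E_x\log_+^4(1/\Upsilon)\le C\Theta_k^4$.

Suppose $k\ge N/2$. Take $\Upsilon=|hv|^2$, where $v$ is the common top eigenvector of the $G_i(s)$. At a bad time, use \eqref{eq:smooth}. Otherwise, the coordinates of $v$ of modulus at most $N^{-1/8}$ form a vector of norm at least $c_0$. The Berry--Esseen theorem, for the real or the imaginary part, gives $\dP_x(|hv|\le u)\le C(u+N^{-1/8})$. Together with \eqref{eq:smooth}, this proves the claim.

Suppose $k<N/2$. For $s\ge1$ we have $sG_i\succeq c\Pi_V/N$. Since $q/s$ is nondecreasing, $[1,\infty)$ carries at least a fraction $1/e$ of $\int(q/s)e^{-s}ds$. Hence $Q\succeq c\|Q\|\Pi_V/N$ in both cases. Take $\Upsilon=|h\Pi_V|^2/N$. The second bound, applied to a multiple of $\Pi_V$, gives $\dP_x(\Upsilon<3/8)\le CN^{-2}$. We conclude with \eqref{eq:smooth}.
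\end{proof}

\section{Comparison with the conditional second moment}\label{sec:second}

For $j\ge0$ set
$$Z_j=\frac1{j!}\int_0^\infty P(s)s^je^{-s}ds,\qquad\tau=Z_1/Z_0 .$$
As $P$ has nonnegative coefficients, $Z_j$ is nondecreasing in $j$, and $Z_0\ge P(s)e^{-s}$ for every $s$. At time $N$, all the $Z_j$ equal $|\det H|^2$. Integrating \eqref{eq:mu} by parts, and using $\sum_iq=s\partial_sP$, we find
\begin{equation}\label{eq:Z}
\E_xZ_0^+=Z_0,\qquad\E_xZ_1^+=Z_1-\int qe^{-s}ds,\qquad\cL Z_j=-j(Z_j-Z_{j-1}).
\end{equation}
In particular $Z_0=\E[|\det H|^2\mid\cF_k]$.

\begin{proposition}\label{prop:second}
There is an integer $\ell\le C$ such that, for every stopping time $T\le N$,
$$\E\big|\log|\det H|^2-\log Z_0(T)\big|\le C+\E\log\frac{Z_\ell(T)}{Z_0(T)} .$$
\end{proposition}

\begin{proof}
The ratio $\xi_0=Z_0^+/Z_0$ has the form considered in Lemma \ref{le:small}, with $\|Q\|=\bar\delta_i:=Z_0^{-1}\int(q/s)e^{-s}ds$. Moreover $\sum_i\bar\delta_i=1-P(0)/Z_0\le1$. The lemma gives
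\begin{equation}\label{eq:loss}
0\le-\cL\log Z_0\le C_1\Theta_k\sum_i\bar\delta_i .
\end{equation}

We absorb this loss in two ways, according to the size of $\tau$. Take an integer $\ell\ge4C_1$. By \eqref{eq:Z} and Jensen's inequality, $\cL\log Z_\ell\le-\ell(1-Z_{\ell-1}/Z_\ell)\le0$. The sequence $j!Z_j$ is log-convex, so $Z_{\ell-1}/Z_\ell\le\ell/\tau$. Therefore $\cL\log Z_\ell\le-2C_1$ when $\tau\ge2\ell$.

Next, $\int qe^{-s}ds\ge\int(q/s)e^{-s}ds$ because $q/s$ has nonnegative coefficients. So \eqref{eq:Z} gives $\E_x[\xi_0\tau^+]\le\tau-\bar\delta_i$. Also $\E_x[\xi_0\log\xi_0]\le\E_x(\xi_0-1)^2\le C\bar\delta_i$. Jensen's inequality for the probability $\xi_0\,d\dP_x$ yields, for $C_2$ large,
$$\E_xe^{-C_2\tau^+}\ge\exp\big(-C_2\E_x[\xi_0\tau^+]-\E_x[\xi_0\log\xi_0]\big)\ge e^{-C_2\tau}(1+\bar\delta_i).$$

Put $\Psi=\log(Z_\ell/Z_0)-2C_1e^{2\ell C_2}e^{-C_2\tau}$. Considering the cases $\tau\ge2\ell$ and $\tau<2\ell$, we get from \eqref{eq:loss}
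$$-\cL\log Z_0\le-\cL\Psi+2C_1(\Theta_k-1).$$
Divide by $n$ and sum from $T$ to $N-1$. Since $\Psi_N\ge-C$ and bad times are exponentially unlikely,
$$\E\big[\log Z_0(T)-\log|\det H|^2\big]\le C+\E\log(Z_\ell(T)/Z_0(T)).$$
Finally, $|\det H|^2/Z_0(T)$ has mean one, so the positive part of its logarithm has mean at most one.
\end{proof}

\section{A characteristic for the log-determinant}\label{sec:char}

\subsection{Construction}

The function $U(s)=\log P(s)-s$ is concave, with derivative $\eps$. We follow it at a point $s=t_k$ close to its maximum. From now on, quantities are evaluated at $s=t=t_k$ unless stated otherwise, and increments include the change of $t$. Set
$$y=DU=t\eps,\qquad\nu=-D^2U=t\lambda-y,\qquad\Xi=\nu/t=\lambda-\eps\le1 .$$
Let $t_0\in(1,N+1]$ be the unique solution of $y=-1$ at time $0$. Then $\nu_0\ge1$. By concavity, $U_0:=U(t_0)$ is within $1$ of $\sup_sU(s)$, so
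\begin{equation}\label{eq:start}
|U_0-L_N(z)-N\log(N/\sigma^2)|\le1 .
\end{equation}
When row $i$ is exposed, set
$$t_{k+1}=t_k-p_i(1-\kappa\eps).$$
Define $W_k=1+(1+y_k^2)/\nu_k$, except that $W_k=t_{k-1}^\alpha$ if $\nu_k<\nu_{k-1}/2$. Thus $W_0\le3$. We stop at
$$T=T(z)=\min\{k:\ t_k<t_*\text{ or }W_k\ge t_k^\alpha\}.$$
The constant $\alpha>0$ is small, $\kappa$ is large, and $t_*$ is then chosen large in terms of both.

We write $O_*(u)$ for a quantity bounded by $CW^{C_0}u$, where $C_0$ is an absolute constant. We choose $\alpha$ so that $W^{C_0}\le t^{1/4}$ before $T$, in the finitely many estimates below. For $k<T$, the definition of $W$ gives
\begin{equation}\label{eq:star}
1+|y|+y^2+t\lambda=O_*(\nu),\qquad\eps=O_*(t^{-1/2}),\qquad|\eps|\le t^{-1/4}.
\end{equation}
In particular $T\le N$, since $\eps=-1$ at time $N$. For $t_*$ large and $k<T$,
$$\tfrac12\le\Tr G\le2,\qquad-2p\le\Delta t\le0,\qquad\sum_i\Delta t\le-t/2,\qquad\sum_i\delta^2\le2/t .$$

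For a nonnegative adapted process $F$, put $\cI(F)=\E\sum_{k<T}F_k/(N-k)$. Convexity gives $\cL\,t^{-c}\ge ct^{-c}/2$, and $t_T\ge1$. Therefore
\begin{equation}\label{eq:time}
\cI(t^{-c})\le2/c\quad\text{for every }c>0,\qquad\text{and}\qquad\cL\log t\le-1/2 .
\end{equation}

Finally, put $\iota=\xi^{-1}\one_{\{\xi\ge1/2\}}$. For $k<T$ and $s\in[t_{k+1},t]$, we have $|\mu|\le|\eps|+C\delta$ and $\mu^2=O_*(\delta)$. Also $\|pG_i\|\le C\delta$. We have $|\iota-1|\le2|\xi-1|$ and $|\iota-1+(\xi-1)|\le C(\xi-1)^2$. So Lemma \ref{le:small} gives
\begin{equation}\label{eq:iota}
\dP_x(\xi<\tfrac12)\le C\delta^2,\qquad\E_x(\iota-1)^2=O_*(\delta),\qquad|\E_x(\iota-1)|\le|\eps|+O_*(\delta).
\end{equation}

\subsection{Stability of the characteristic}

\begin{lemma}\label{le:W}
The constants can be chosen so that, for $k<T$,
$$\sum_i\E_x(\Delta y)^2=O_*(\Xi)\qquad\text{and}\qquad\cL W\le-y^2/t+Ct^{-1/4}.$$
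Consequently $\E W_T+\cI(y^2/t)\le C$.
\end{lemma}

\begin{proof}
In this proof, $\xi$, $\mu$ and their derivatives are evaluated at $s=t_{k+1}$. Constants in $O(\cdot)$ do not depend on $\kappa$, while those in $O_*(\cdot)$ may.

\medskip\noindent\textbf{Step 1: derivatives.}
On $[t_{k+1},t]$, the matrices $G$ and $\hat G$ are within a factor two of their values at $t$. The function $D^jU$ is the sum of $s\eps$ and of a linear combination of the $s^l\Tr G^l$, $2\le l\le j$. Hence $D^jU=O_*(\nu)$ for $1\le j\le4$. Likewise $D\delta=-\phi$, and $D^j\delta=O(\phi)$ for $1\le j\le4$. By \eqref{eq:basic} and \eqref{eq:mu}, $\mu=\delta(1+DU)+D\delta$ as a function of $s$. Thus $D^j\mu=O_*(\delta\nu)$ for $1\le j\le3$. We have
$$\log(t_{k+1}/t)=-\delta(1-\kappa\eps)+O(\delta^2),$$
so differentiating at $t$ and then moving to $t_{k+1}$ gives
\begin{equation}\label{eq:Dmu}
\begin{aligned}
D\mu&=-\delta\nu+O(\phi(1+|y|))+O_*(\delta^2\nu),\\
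D^2\mu&=\delta D^3U+2\phi\nu+O(\phi(1+|y|))+O_*(\delta^2\nu).
\end{aligned}
\end{equation}
Next write $\xi=1-p+2\Re(xK)+x(pG+KK^*)x^*$. We have $DK=-sGK$ and $|sGK|^2\le s^2(\hat G^3)_{ii}\le C\phi$. For $j=1,2$ it follows that
$$|D^jK|^2+\|D^j(KK^*)\|_2^2\le C\phi,\qquad\|D^j(pG)\|_2^2\le Cp^2\Tr G^2\le C\delta\lambda .$$
By \eqref{eq:forms},
\begin{equation}\label{eq:varD}
\sum_i\E_x(D^j\xi-D^j\mu)^2\le C\lambda=O_*(\Xi),\qquad j=1,2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the increment of $y$.}
We have $y_{k+1}=(DU+D\log\xi)(t_{k+1})$. Taylor's formula in $\log s$, \eqref{eq:rank}, \eqref{eq:Dmu} and $\nu\eps=\Xi y$ give
$$\Delta y=-\kappa\delta\Xi y+\delta\nu(1-\iota)+\iota(D\xi-D\mu)+O\big(\phi(1+|y|)+\one_{\{\xi<1/2\}}\big)+O_*(\delta^2\nu).$$
Square and sum, using \eqref{eq:star}, \eqref{eq:iota}, \eqref{eq:varD} and $\phi\le\delta\le1/t$. This gives $\sum_i\E_x(\Delta y)^2=O_*(\Xi)$.

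In the mean, the second term contributes at most $2\Xi|y|+O_*(\Xi)$. The third has the same mean as $(\iota-1)(D\xi-D\mu)$, so it contributes $O_*(\sqrt\Xi)$ by Cauchy--Schwarz. Finally $\sum_i\phi(1+|y|)=(\Xi+\eps)(1+|y|)=\Xi|y|+O_*(\Xi)$. Hence
\begin{equation}\label{eq:Ly}
\cL y=-\kappa\Xi y\Tr G+O(\Xi|y|)+O_*(\sqrt\Xi).
\end{equation}

\medskip\noindent\textbf{Step 3: the increment of $\nu$.}
In the same way,
$$\Delta\nu=\delta D^3U-\iota D^2\xi+(D\log\xi)^2+O_*(\delta\nu t^{-1/2})+O(\one_{\{\xi<1/2\}}).$$
The square is nonnegative and at most $4|D\xi|+4\cdot\one_{\{\xi<1/2\}}$. In the mean, $\delta D^3U$ cancels by \eqref{eq:Dmu}. Using \eqref{eq:iota} and \eqref{eq:varD} as before, and noting that $\lambda(1+|y|)$ and $\sqrt\Xi$ are $O_*(\nu t^{-1/2})$, we obtain for $u=\Delta\nu/\nu$
\begin{equation}\label{eq:Lnu}
\sum_i\E_xu\ge-2\Xi-O_*(t^{-1/2}),\qquad\sum_i\E_xu^2=O_*(1/t).
\end{equation}

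\medskip\noindent\textbf{Step 4: conclusion.}
The polynomial $1-u+2u^2$ is positive, and it dominates $1/(1+u)$ for $u\ge-1/2$. So
$$W_{k+1}\le1+\frac{1+(y+\Delta y)^2}{\nu}\,(1-u+2u^2)+4t^\alpha u^2 .$$
By \eqref{eq:rank}, $|\Delta y|\le C$ and $u=O_*(1)$. Expand the product, and bound the mixed terms by Cauchy--Schwarz. With \eqref{eq:Ly}, \eqref{eq:Lnu} and $\Xi/\nu=1/t$, we get
$$\cL W\le-(\kappa-C)\,y^2/t+O_*(t^{-1/2}),$$
where $C$ does not depend on $\kappa$. Choose $\kappa\ge C+1$. The last assertion follows from \eqref{eq:time}.
\end{proof}

\subsection{The error after the stopping time}

\begin{lemma}\label{le:end}
We have $\E\big|\log|\det H|^2-U_T\big|\le C$, where $U_T$ is the value of $U$ at time $T$ and at $s=t_T$.
\end{lemma}

\begin{proof}
We first show that at time $0$, and at any time $k<T$,
\begin{equation}\label{eq:profile}
U(ut)\le U(t)+3W-u/(4W)\qquad\text{for all }u>0 .
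\end{equation}
For $u\ge1$ we have $\Tr G(ut)^2\ge u^{-2}\Tr G(t)^2$. Integrating twice, with $t\lambda=\nu+y$,
$$U(ut)-U(t)\le y\log u-\nu(u-1-\log u)\le y^2/\nu-\tfrac\nu2(u-1-\log u).$$
Here we used $u-1-\log u\ge\frac12\log^2u$. Since $\nu\ge1/W$, this gives \eqref{eq:profile}. For $u\le1$,
$$U(ut)-U(t)\le-y(1-u)-\tfrac12t\lambda(1-u)^2.$$
This is at most $y^2/\nu$ if $y\ge-\nu/2$, and at most $|y|\le2y^2/\nu$ otherwise. So \eqref{eq:profile} holds.

Let $W,t$ now refer to time $\max(T-1,0)$. By \eqref{eq:rank}, the last exposure changes $U(s)-U(t)$ by at most $2|\log(s/t)|$. The last change of $t$ modifies $U$ by $O(1)$. For $s\le1$ we use $P(s)\le P(1)$. Integrating \eqref{eq:profile} therefore gives
$$U_T\le\log Z_0(T)\le\log Z_\ell(T)\le U_T+C(W+\log t).$$
If $t_T<t_*$, then $W+\log t\le C$. Otherwise $W_T\ge t_T^\alpha$, and $W+\log t\le CW_T$. We conclude with Lemma \ref{le:W} and Proposition \ref{prop:second}.
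\end{proof}

\section{Decorrelation}\label{sec:decor}

\subsection{Increments of the resolvent}

Let $\cB$ be the $2N\times N$ matrix obtained by stacking $B$, with its exposed rows set to zero, above $\sqrt tI$. Let $\cB_i$ be the same matrix with row $i$ also set to zero. Put
$$\cK=G\cB^*=(\mathbf K,\sqrt t\,G).$$
The columns of the first block $\mathbf K$ are the $K_i$ for $i\notin J$, and zero for $i\in J$. We have $\cK\cK^*=G$. Hence $\|\cK\|\le t^{-1/2}$, and $\|\cK\|_2^2\le2$ before $T$. Define
$$\bu=Gx^*,\qquad\br=xG\cB_i^*,\qquad\bl=K^*\cB_i^*,\qquad\text{so that }\ |\bl|^2=p(1-p).$$
We use the inner product $\langle Q,Q'\rangle=\Tr QQ'^*$ for matrices and for vectors. By \eqref{eq:forms}, the vectors $\br$ and $\sqrt t\,\bu$ have the following two properties:
\begin{equation}\label{eq:conc}
\begin{minipage}{0.85\textwidth}
their inner product with a deterministic unit vector is $O(t^{-1/2})$ in $L^4$; their squared norm is within $O(t^{-1/2})$ in $L^2$ of a bounded mean.
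\end{minipage}
\end{equation}

\begin{lemma}\label{le:K}
For $k<T$ we have $\|\Delta\cK\|_2\le Ct^{-1/2}$, and:
\begin{itemize}
\item[(i)] $\|\cL\cK+(\mathbf K,\frac12\sqrt t\,G)\|_2\le Ct^{-1/4}$;
\item[(ii)] $\sum_i\E_x|\langle\Delta\cK,Q\rangle|^2\le Ct^{-1/2}$ for every $\cF_k$-measurable $Q$ with $\|Q\|_2\le1$;
\item[(iii)] $\Delta\cK=-K(e_i^*+\br)-\bu(\bl+p\br)+\mathcal R$, with $\sum_i\E_x\|\mathcal R\|_2^2\le Ct^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We expose the row at $s=t$, and then change $t$. By \eqref{eq:G}, the exposure adds $-Ke_i^*+\xi^{-1}\mathsf N$ to $\cK$, where
$$\mathsf N=(xGx^*-1)K\bl-\bar\zeta K\br-\zeta\bu\bl-p\,\bu\br .$$
This change has bounded rank and operator norm at most $2t^{-1/2}$. Next,
$$\partial_t\cK=-G\cK+(0,\tfrac12t^{-1/2}G),\qquad\|\partial_t\cK\|_2\le C/t,\qquad\|\partial_t^2\cK\|_2\le C/t^2 .$$
The exposure modifies $\partial_t\cK$ by a matrix of bounded rank and norm $O(t^{-3/2})$. This proves the first assertion, and also that, in Hilbert--Schmidt norm,
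\begin{equation}\label{eq:DK}
\Delta\cK=-Ke_i^*+\iota\mathsf N+\Delta t\,\partial_t\cK+O(\delta t^{-1/2})+O(t^{-1/2}\one_{\{\xi<1/2\}}).
\end{equation}

Let $\|Q\|_2\le1$. By \eqref{eq:conc}, $\langle K\br,Q\rangle$ and $\langle\bu\bl,Q\rangle$ are $O(\sqrt{\delta/t})$ in $L^4$, while $\zeta$ is bounded in $L^4$. By \eqref{eq:forms}, $p\langle\bu\br,Q\rangle$ is $O(\delta)$ in $L^2$, and $xGx^*-1$ is $O_*(t^{-1/2})$ in $L^2$. Hence
\begin{equation}\label{eq:weak}
\E_x|\langle\mathsf N,Q\rangle|^2=O_*(\delta/t).
\end{equation}
Since $\sum_i|\langle Ke_i^*,Q\rangle|^2\le1/t$, this proves (ii).

By \eqref{eq:weak}, \eqref{eq:iota} and duality, $\|\E_x(\iota-1)\mathsf N\|_2=O_*(\delta t^{-1/2})$. As $\|\zeta-1\|_{L^2}\le\sqrt\delta$, we also have
$$\E_x\mathsf N=\eps K\bl-pG(\cK-Ke_i^*)+O(\delta t^{-1/2}).$$
Now $\sum_iK\bl=\mathbf K(\cB\mathbf K)^*-\sum_i(1-p)Ke_i^*$ is bounded in Hilbert--Schmidt norm, because $\|\cB\mathbf K\|\le1$. Moreover $\|\sum_ipGKe_i^*\|_2\le C/t$. Finally, $\sum_ip$ and $-\sum_i\Delta t$ are both $t(1+O(|\eps|))$. When we sum \eqref{eq:DK}, the two multiples of $G\cK$ therefore cancel up to $O(|\eps|)$, and (i) follows.

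For (iii), let $\vartheta=|1-\iota|^2+|1-\iota\zeta|^2$. It is bounded, since $|\zeta|^2\le\xi+1$, and $\E_x\vartheta=O_*(1/t)$. By \eqref{eq:conc},
$$\E_x\big[\vartheta\,(1+|\br|^4+t^2|\bu|^4)\big]=O_*(1/t).$$
So replacing $\iota$, $\iota\zeta$ and $\iota\bar\zeta$ by $1$ in the last three terms of $\iota\mathsf N$ costs $O_*(\delta/t)$ in mean square. The first term of $\iota\mathsf N$, and the last three terms of \eqref{eq:DK}, also have mean square $O_*(\delta/t)$.
\end{proof}

The third and fourth moments of the entries will enter only through
$$\fd=t\sum_jG_{jj}^2\le\lambda .$$

\begin{lemma}\label{le:deloc}
We have $\cI(\sqrt\fd)\le C$.
\end{lemma}

\begin{proof}
The second block of the main term in Lemma \ref{le:K}(iii) is $-\sqrt t(K\bu^*+\bu K^*+p\bu\bu^*)$. Since $\E_x|\bu_j|^4\le C((G^2)_{jj})^2$ and $(G^2)_{jj}\le t^{-2}$, its diagonal has mean square norm at most $C\delta/t$. With Lemma \ref{le:K}(i), this gives $\cL\fd\le-\fd+Ct^{-1/4}$. By concavity of the square root, $F=(\fd+t^{-1/4})^{1/2}$ satisfies $\cL F\le-F/2+Ct^{-1/8}$. Apply \eqref{eq:time}.
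\end{proof}

\subsection{Overlap of two points}

Let $z,w\in B(0,R)$. We compare two processes, indexed by $1$ and $2$. The first is the process at $z$. The second is either the process at $w$ (the \emph{direct} case), or its complex conjugate, which is driven by $\bar x$ (the \emph{conjugate} case). Put $\rho=1$ in the direct case and $\rho=\varsigma$ in the conjugate case. Define
$$a=\langle\mathbf K_1,\mathbf K_2\rangle,\qquad g=\sqrt{t_1t_2}\,\Tr G_1G_2\ge0,\qquad I=\E\sum_{k<T(z)\wedge T(w)}\frac{|\rho|(|a|+g)}{N-k}.$$
We write $I=I(z,w)$ in the direct case and $I=I'(z,w)$ in the conjugate case.

Let $n_0=\lfloor c_0^2N/2\rfloor$ and $k_0=N-n_0$. At time $k_0$, define
$$\gamma=1-|\rho|\,\|\Pi_{V_1}\Pi_{V_2}\| .$$

\begin{lemma}\label{le:overlap}
We have $I\le C+C\,\E\log\min(N,1/\gamma)$.
\end{lemma}

\begin{proof}
The summands are at most $C/(N-k)$. So the times $k<k_0$ contribute $O(1)$, and the whole sum is $O(\log N)$. We condition on $\cF_{k_0}$ and may assume $\gamma>0$. Put $\eta=t_1^{-1/4}+t_2^{-1/4}$.

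\medskip\noindent\textbf{Step 1: the drift of the overlaps.}
On each block, expand
$$\Delta\langle\cK_1,\cK_2\rangle=\langle\Delta\cK_1,\cK_2\rangle+\langle\cK_1,\Delta\cK_2\rangle+\langle\Delta\cK_1,\Delta\cK_2\rangle .$$
Lemma \ref{le:K} gives
\begin{equation}\label{eq:jumps}
|\Delta a|+|\Delta g|\le C\eta,\qquad\sum_i\E_x\big(|\Delta a|^2+|\Delta g|^2\big)\le C\eta^2 .
\end{equation}
By Lemma \ref{le:K}(i), the first two terms contribute $-2a$ to $\cL a$ and $-g$ to $\cL g$, up to $O(\eta)$.

In the third term we insert Lemma \ref{le:K}(iii), and the remainders contribute $O(\eta)$. What is left is $\sqrt{\delta_1\delta_2}$ times a bounded combination of products of two inner products. These involve the vectors $K/\sqrt\delta$, $\bl/\sqrt p$, $e_i$, which do not depend on $x$ and have norm at most one, and the random vectors $\br$, $\sqrt t\,\bu$. By \eqref{eq:forms}, each inner product is within $O(\eta)$ in $L^2$ of its mean, and may be replaced by it. The means vanish when exactly one vector is random. Moreover $\sqrt{t_1t_2}\,\E_x\langle\bu_1,\bu_2\rangle=\bar\rho g$. The mean of $\langle\br_1,\br_2\rangle$ is $\rho a+O(\eta)$ on the first block and $\rho g$ on the second.

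Write $\bl=(\bl',\sqrt t\,K^*)$ and put
$$\chi=\frac1{\sqrt{t_1t_2}}\sum_ip_1p_2,\qquad\chi'=\frac1{\sqrt{t_1t_2}}\sum_i\langle\bl_1',\bl_2'\rangle .$$
We have obtained
\begin{equation}\label{eq:riccati}
\begin{aligned}
\cL a&=-a+\rho a^2+\bar\rho g\chi'+|\rho|^2\chi ga+O(\eta),\\
\cL g&=-g+2g\Re(\rho a)+|\rho|^2\chi g^2+O(\eta).
\end{aligned}
\end{equation}
Since $|K|^2+(|\bl'|^2+p^2)/t=\delta$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
|a|+|\chi'|+\chi\le1+\eta .
\end{equation}
The columns of $\cK_j$ lie in $V_j$, and these spaces decrease with time. Hence, for $k\ge k_0$,
\begin{equation}\label{eq:gap}
|a|+g\le1+\eta,\qquad|\rho|(|a|+g)\le(1-\gamma)(1+\eta).
\end{equation}

\medskip\noindent\textbf{Step 2: a Lyapunov function.}
Set $\tilde a=(|a|^2+\eta^2)^{1/2}$, $\omega=\tilde a+g$ and $\omega'=\tilde a+\chi g\le\omega+C\eta$. We apply the Euclidean inequality $|v+u|\le|v|+(u\cdot v)/|v|+|u|^2/(2|v|)$ to $v=(a,\eta)$. The increment of $\eta$ is $O(\eta(\delta_1+\delta_2))$. So \eqref{eq:jumps}--\eqref{eq:cs} give
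$$\cL\tilde a\le-\tilde a+|\rho|\big(\tilde a^2+g(1-\tilde a-\chi)+\chi g\tilde a\big)+C\eta .$$
Adding the bound on $\cL g$,
$$\cL\omega\le-(1-|\rho|)\omega-|\rho|\omega'(1-\omega)+C\eta\le-\omega'(1-|\rho|\omega)+C\eta .$$
We also have $\cL g\le-g+2\omega'+C\eta$.

As long as $\eta\le c\gamma^2$ with $c$ small, \eqref{eq:gap} and \eqref{eq:jumps} show that $1-|\rho|\omega\ge\gamma/2$, both before and after the step. The nonnegative process
$$F=-\log(1-|\rho|\omega)+|\rho|g/4$$
then satisfies
$$\cL F\le-|\rho|\omega'/2-|\rho|g/4+C\eta/\gamma+C\eta^2/\gamma^2\le-|\rho|\omega/4+C\sqrt\eta .$$
By the argument for \eqref{eq:time}, these times contribute at most $C\log(2/\gamma)$ in conditional mean. Once $\eta>c\gamma^2$, one of $t_1,t_2$ is at most $C\gamma^{-8}$. As $\cL\log t\le-1/2$, the remaining times also contribute at most $C\log(2/\gamma)$.
\end{proof}

\subsection{The angle between two kernels}

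\begin{lemma}\label{le:angle}
The functions $I(z,w)$ and $I'(z,w)$ are bounded in $L^2(B(0,R)^2)$, and $I'(z,z)$ is bounded in $L^2(B(0,R))$, uniformly in $N$ and $A_N$.
\end{lemma}

\begin{proof}
If the entries are not real, then $\gamma\ge1-|\varsigma|\ge c$ in the conjugate case, and Lemma \ref{le:overlap} applies directly. In the remaining cases the two processes share the same noise. Thus $H_1-H_2=\sqrt NE/\sigma$, where $E$ is deterministic:
$$E=(w-z)I\qquad\text{or}\qquad E=A_N-\bar A_N-(z-\bar w)I .$$
Let $\mathfrak s$ be the $n_0$-th smallest singular value of $E$. Condition on the order of the rows, and let $\Pi_J$ be the coordinate projection on the rows exposed at time $k_0$. The right singular vectors of $\Pi_JE$ with singular value less than $\mathfrak s$ span a space $\cS$ of dimension at most $2n_0$. By Lemma \ref{le:spread}, with probability at least $1-e^{-cN}$, every unit vector $v\in V_2$ satisfies
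$$\|H_1\|\,\mathrm{dist}(v,V_1)\ge|\Pi_JH_1v|=\sqrt N\,|\Pi_JEv|/\sigma\ge c_0\mathfrak s\sqrt N/\sigma .$$
On this event, $\gamma\ge cN\mathfrak s^2/\|H_1\|^2$. Lata\l a's theorem \cite{La} gives $\E\|X_N\|\le C\sqrt N$ under a bounded fourth moment. So Lemma \ref{le:overlap} yields
$$I\le C+C\log_+(1/\mathfrak s).$$
Since $\|E\|\le C$, we have $n_0\log_+(1/\mathfrak s)\le CN-\log|\det E|$. Therefore
$$I\le C+\frac CN\sum_{j=1}^N\log_+\frac1{|\lambda_j(E)|}.$$
Each $\lambda_j(E)$ equals $w-z$, or a constant minus $z-\bar w$. The logarithm is locally square integrable on the plane and on lines, uniformly under translation. The lemma follows.
\end{proof}

\section{Number of outliers: proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Martingale decomposition and conclusion}\label{subsec:end}

For $k<T(z)$ let
$$m=m_k(z)=2\Re(xK)+p\sum_{j\ne l}x_jG_{jl}\bar x_l,\qquad\cM(z)=\sum_{k<T(z)}m_k(z).$$
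These are martingale increments, and $\|m\|_{L^4}^2\le C\delta$ by \eqref{eq:forms}. Marking the quantities at $w$ with a tilde, a direct computation gives
\begin{equation}\label{eq:cov}
\E_xm\tilde m=2\Re(\tilde K^*K+\varsigma K^\top\tilde K)+p\tilde p\Big(\Tr G\tilde G+|\varsigma|^2\Tr G\tilde G^\top-(1+|\varsigma|^2)\sum_jG_{jj}\tilde G_{jj}\Big).
\end{equation}
We have $\sum_ip\tilde p\le2\sqrt{t\tilde t}$. Summing \eqref{eq:cov}, and using Lemma \ref{le:deloc} for the diagonal term, we obtain
\begin{equation}\label{eq:covM}
|\E\,\cM(z)\cM(w)|\le C\big(1+I(z,w)+I'(z,w)\big).
\end{equation}

\begin{lemma}\label{le:decomp}
We have $\E|U_T-U_0-\cM(z)|\le C(1+I'(z,z))$.
\end{lemma}

\begin{proof}
Expose the row at $s=t$, then apply Taylor's formula around $t_{k+1}$. By \eqref{eq:rank},
$$\Delta U=\log\xi+\Delta t\,\eps_{k+1}+\tfrac12p^2\Tr G^2+O(\delta t^{-1/4}).$$
Here $\eps_{k+1}=\eps+\Delta y/t_{k+1}+O(\delta|\eps|)$. Put $\hat\xi=\xi/(1+\mu)$. Since $\log(1+\mu)=p\eps+|K|^2+O(p\eps^2+\delta^2)$, the terms $p\eps$ cancel:
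\begin{equation}\label{eq:DU}
\Delta U=\log\hat\xi+|K|^2+\tfrac12p^2\Tr G^2+O\big(p\eps^2+\delta t^{-1/4}+\delta|\Delta y|\big).
\end{equation}
We have $\sum_ip\eps^2\le2y^2/t$. By Cauchy--Schwarz and Lemma \ref{le:W}, $\sum_i\delta\,\E_x|\Delta y|\le Ct^{-1/4}$. So the sum over $k<T$ of the error terms is bounded in $L^1$.

By \eqref{eq:xi} and \eqref{eq:forms}, $\hat\xi=1+m+m'$, where $\E_xm'=0$ and $\E_xm'^2\le C\delta(\fd+t^{-1/2})$. Extend $\log(1+u)-u$ from $[-1/4,\infty)$ to a function on $\mathbb R$ with bounded second and third derivatives. Taylor's formula for this function gives
$$\Big|\log\hat\xi-m-m'+\frac{m^2}2\Big|\le C\Big(|m|^3+|mm'|+m'^2+\log(1/\hat\xi)\one_{\{\hat\xi<3/4\}}\Big).$$
By Lemma \ref{le:small}, the mean of the right side is at most $C\delta(\sqrt\fd+\Theta_kt^{-1/4})$. Its sum is bounded in $L^1$ by Lemma \ref{le:deloc} and \eqref{eq:time}. The martingales with increments $m'$ and $m^2-\E_xm^2$ are bounded in $L^2$, because $\cI(\fd+t^{-1/2})\le C$.

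It remains to combine $-\frac12\E_xm^2$ with the two explicit terms of \eqref{eq:DU}. By \eqref{eq:cov},
$$|K|^2+\tfrac12p^2\Tr G^2-\tfrac12\E_xm^2=-\theta_i+O(\delta\fd),\qquad\theta_i=\Re(\varsigma K^\top K)+\tfrac12|\varsigma|^2p^2\Tr GG^\top .$$
As $|\theta_i|\le C\delta$, the martingale with increments $\theta_i-\frac1n\sum_j\theta_j$ is bounded in $L^2$. Finally $|\sum_j\theta_j|\le C|\varsigma|(|a|+g)$, for the conjugate overlaps with $w=z$. These terms contribute at most $CI'(z,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:start} and Lemmas \ref{le:end} and \ref{le:decomp},
$$\log|\det(M_N-z)|^2-L_N(z)=\cM(z)+\mathcal E(z),\qquad\E|\mathcal E(z)|\le C(1+I'(z,z)).$$
All these objects are jointly measurable in $z$ and the randomness. We insert this decomposition in \eqref{eq:girko}. By Lemma \ref{le:angle} and Cauchy--Schwarz, $\E\int|\Delta f\,\mathcal E|\le C\|\Delta f\|_{L^2}$. By \eqref{eq:covM} and the same lemma,
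$$\E\Big|\int\Delta f\,\cM\Big|^2\le C\iint|\Delta f(z)||\Delta f(w)|\,(1+I+I')\,dz\,dw\le C\|\Delta f\|_{L^2}^2 .\qedhere$$
\end{proof}

\subsection{Proof of Corollary \ref{cor:count} and of formula \eqref{eq:jordanlimit}}

For (i), apply Theorem \ref{th:main} to smooth functions $0\le f_-\le\one_\Gamma\le f_+\le1$ which agree with $\one_\Gamma$ outside $B(\partial\Gamma,\epsilon)$. For (ii), apply it to a smooth $f\ge\one_\Gamma$ with compact support in $O$. Part (iii) follows from (i) by letting $N\to\infty$ and then $\epsilon\to0$.

Now let $A_N$ be given by \eqref{eq:jordan}, let $|z|^2<1-\sigma^2$, and put $Q=J_m-z$. The vector $(1,z,\dots,z^{m-1})$ shows that $Q$ has a singular value at most $|z|^m$. Since $J_m$ differs from a cyclic permutation matrix by a matrix of rank one, the other singular values $s_j$ are at least $1-|z|$, and $m^{-1}\sum s_j^{-2}\to(1-|z|^2)^{-1}$. Moreover
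$$\prod s_j^2=(1+o(1))\|\mathrm{adj}\,Q\|_2^2=(1+o(1))\sum_{l<m}(l+1)|z|^{2l}\longrightarrow(1-|z|^2)^{-2}.$$
Taking $v=\sigma^2t/m$ in \eqref{eq:L}, we get, locally uniformly in $z$,
\begin{align*}
\frac{L_N(z)}r+\log m&\longrightarrow\sup_{t>0}\Big\{\log\frac{\sigma^2t}{(1-|z|^2)^2}+\frac{\sigma^2t}{1-|z|^2}-t\Big\}\\
&=\log\sigma^2-1-\log(1-|z|^2)-\log(1-\sigma^2-|z|^2).
\end{align*}
The Laplacian of the limit, divided by $4\pi$, gives the mass \eqref{eq:jordanlimit} to $B(0,\varrho)$. Apply Corollary \ref{cor:count}(iii) with $a_N=r$.

\subsection{Proof of Proposition \ref{prop:sharp}}

Take a symmetric real law of variance one whose density is proportional to $|u|^{-1-q}$ for large $|u|$. For a constant $\Lambda\ge1$, let
$$\epsilon_N=\E X_{11}^2\one_{\{|X_{11}|>\Lambda\sqrt N\}}\asymp N^{1-q/2}.$$
Let $n_\Lambda$ be the number of entries of modulus greater than $\Lambda\sqrt N$, so that $\E n_\Lambda\le N\epsilon_N/\Lambda^2$. Under the probability proportional to $2^{-n_\Lambda}d\dP$, the entries are i.i.d., centered, and of variance $v\in[1/2,1-\epsilon_N/3]$ for large $N$. The expansion of the determinant in orthogonal minors therefore gives
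$$\E\big[2^{-n_\Lambda}|\det(Y_N-z)|^2\big]\le\sum_{j=0}^N\binom Njj!\Big(\frac vN\Big)^j|z|^{2(N-j)}\le N!\Big(\frac vN\Big)^Ne^{N|z|^2/v}.$$
For $|z|\le1/2$ we have $L_N(z)=N(|z|^2-1)$. By Jensen's inequality,
$$\E\log|\det(Y_N-z)|^2-L_N(z)\le-N\epsilon_N/6+N\epsilon_N/\Lambda^2+C\log N .$$
For $\Lambda=3$ and $N$ large, this is at most $-cN^{2-q/2}$.

On a circle $|z|=\varrho>1$, the average of $\log|\det(Y_N-z)|^2$ is at least $2N\log\varrho=L_N(z)$, by Jensen's formula. Choose a nonzero radial smooth $f$ with compact support such that $\Delta f\ge0$ on $B(0,1/2)$, $\Delta f\le0$ on $\{2\le|z|\le3\}$, and $\Delta f=0$ elsewhere. The mean of \eqref{eq:girko} is then at most $-cN^{2-q/2}$. \qed

\section{Stable outliers: proof of Theorem \ref{th:stable}}\label{sec:stable}

For large $N$ and $z\in O$, the supremum in \eqref{eq:L} is reached at $v=0$. Thus $L_N=\log|\det(A_N-z)|^2$ on $O$, where it is harmonic. Testing against a smooth function equal to $\one_\Gamma$ outside a compact subset of $O$ gives $N\beta_N(\Gamma)=\cN_{A_N}(\Gamma)$. By continuity of the eigenvalues, it remains to show that $A_N+u\sigma Y_N$ has no eigenvalue on $\partial\Gamma$ for any $u\in[0,1]$.

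Put $Q=Q(z)=\sigma(A_N-z)^{-1}/\sqrt N$. For some $\theta<1$ we have $\|Q\|_2^2\le\theta$ on $O$, and $\|Q\|\to0$. Write
$$F_N(z,u)=\det(I+uX_NQ)=\sum_kF_{N,k}(z)u^k .$$
By the Cauchy--Binet formula, $F_{N,k}$ is a linear combination of the $k\times k$ minors of $X_N$, which are orthogonal in $L^2$. With Hadamard's inequality,
$$\E|F_{N,k}|^2=k!\sum_{|I|=k}\det(Q^*Q)_{II}\le\theta^k .$$
So $(F_N)$ is a tight sequence of random holomorphic functions on $O\times\{|u|<\theta^{-1/2}\}$. It suffices to show that any subsequential limit $F$ has a.s.\ no zero.

Fix $z$. Each $F_{N,k}$ is multilinear of degree $k$ in the entries. The squared $L^2$ norms of its partial derivatives sum to at most $k$, and the one in $X_{ij}$ is at most $k(Q^*Q)_{ii}\to0$. Their $L^4$ and $L^2$ norms are comparable, by Burkholder's inequality applied $k$ times. Replace the entries one by one by Gaussian variables with the same covariance, as in \cite{MOO}. The total error on a smooth function of finitely many $F_{N,k}(z)$ is $O(\|Q\|)$. So we may compute the law of $F(z,\cdot)$ with Gaussian entries.

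In the Gaussian case, Wick's formula writes $\E|\Tr(X_NQ)^k|^2$ as a sum over the pairings of $2k$ factors. Up to a coefficient of modulus at most one, a pairing contributes a product of traces of words in $Q,\bar Q,Q^\top,Q^*$, each of even length, with total length $2k$. A word of length two has trace at most $\theta$ in modulus. A longer word has trace $o(1)$. All words have length two only if the pairing commutes with the simultaneous cyclic shift of the two traces, and there are at most $k+1$ such pairings. Hence
$$\E|\Tr(X_NQ)^k|^2\le(k+1)\theta^k+o(1).$$

Expand $\log F(z,u)=\sum_{k\ge1}c_k(z)u^k$ near $u=0$. The $c_k$ are polynomials in the Taylor coefficients of $F$, so they are holomorphic on $O$. By Fatou's lemma, $\E|c_k(z)|^2\le(k+1)\theta^k/k^2$. By the submean inequality in $z$, the series converges a.s.\ locally uniformly on $O\times\{|u|<\theta^{-1/2}\}$. So $F$ is its exponential, and has no zero.

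For the almost sure statement, we use \cite[Propositions 2.1 and 3.1]{BC}. They state that, under (X1--X2) and (A1--A2), if $(A_N-z)^{-1}$ is bounded and $\sigma^2\int u^{-1}d\nu_z(u)<1$, then $\|(M_N-z)^{-1}\|$ is a.s.\ eventually bounded by a deterministic constant. We apply this with $u\sigma$ in place of $\sigma$, for each $(z,u)\in\partial\Gamma\times(0,1]$.The case $u=0$ holds by assumption. The least singular value of $A_N+u\sigma Y_N-z$ is a.s.\ eventually uniformly Lipschitz in $(z,u)$, because $\|Y_N\|\to2$ a.s.\ \cite[Theorem 5.8]{BS}. A finite covering of $\partial\Gamma\times[0,1]$ completes the proof. \qed

\end{document}
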